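\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem*{remarks*}{Remarks}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}

\title[Zeros of linear twists: a sharp threshold]{Zeros of linear twists outside the critical strip:\\ a sharp threshold and the full range of real parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
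Let $f$ be a multiplicative function whose mean square is at most a power of $\log x$, and let $\lambda$ be irrational. We show that if $\sum_{p\le x}|f(p)|/p\gg\log\log\log\log x$, then $\sum f(n)e(\lambda n)n^{-s}$ takes any given value $\gg T$ times up to height $T$ in every substrip of some strip $1<\sigma<1+\eta$. The four-fold logarithm is optimal, even for the existence of one zero. For the Lerch zeta function with $\lambda$ irrational and $\alpha$ rational, we prove that the real parts of the zeros are dense in the whole interval between $1$ and their supremum.
\end{abstract}

\maketitle

\section{Introduction}

For $0<\alpha,\lambda\le1$ the Lerch zeta function is given by
$$L(\lambda,\alpha,s)=\sum_{n\ge0}\frac{e(\lambda n)}{(n+\alpha)^s},\qquad s=\sigma+it,\quad\sigma>1,\quad e(x)=e^{2\pi ix}.$$
The study of its zeros with $\sigma>1$ goes back to the work of Davenport and Heilbronn \cite{DH} and Cassels \cite{Ca} on the case $\lambda=1$. Rational pairs $(\lambda,\alpha)$ are covered by the theorem of Saias and Weingartner \cite{SW} on periodic coefficients, which was extended to combinations of more general Euler products in \cite{BT,R1,An}. The last case, that of irrational $\lambda$ and rational $\alpha$, was treated by Righetti \cite{R}, who found infinitely many zeros in each strip $1<\sigma<1+\eta$. He pointed out that his method does not show their real parts to be dense in any interval. We prove that they are dense in the largest possible one.

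Let $Z(A;\sigma_1,\sigma_2,T)$ be the number of zeros of $A(s)$ with $\sigma_1<\sigma<\sigma_2$ and $0<t<T$. Lower bounds for it are meant for large $T$, with constants that may depend on everything except $T$.

\begin{theorem}\label{th:lerch}
Let $\alpha$ be rational and $\lambda$ irrational, and let $\sigma^*$ be the supremum of the real parts of the zeros of $L(\lambda,\alpha,s)$. Then $\sigma^*>1$, and $Z(L(\lambda,\alpha,\cdot);\sigma_1,\sigma_2,T)\gg T$ whenever $1\le\sigma_1<\sigma_2\le\sigma^*$.
\end{theorem}

This follows from two general results, Theorems \ref{th:main} and \ref{th:range} below. The first concerns the linear twists
$$F(\lambda,m,k,s)=\sum_{n\equiv m\,(k)}\frac{f(n)e(\lambda n)}{n^s}$$
of a multiplicative function $f$. Righetti's main theorem \cite{R} gives infinitely many zeros in $1<\sigma<1+\eta$, for irrational $\lambda$ and $(m,k)=1$, under three hypotheses. These are a polynomial Euler product satisfying the Ramanujan bound; the estimate $\sum_{n\le x}|f(n)|^2\ll x$; and the estimate $\sum_{p\le x}|f(p)|^2\gg x/\log x$ together with a Siegel--Walfisz theorem for $|f(p)|^2$. They imply $M(x)\gg\log_2x$, where $\log_j$ is the $j$-fold iterated logarithm and
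$$M(x)=\sum_{p\le x}\frac{|f(p)|}{p}.$$
We need neither the Ramanujan bound nor equidistribution, and $M(x)$ may be much smaller.

\begin{theorem}\label{th:main}
Let $f$ be a multiplicative function such that, for some $B\ge0$,
\begin{equation}\label{H}
\sum_{n\le x}|f(n)|^2\ll x(\log x)^B\qquad(x\ge2).
\end{equation}
Let $m,k$ be positive integers such that $f(n)\ne0$ for some $n\equiv m\pmod k$. Assume at least one of the following:
\begin{enumerate}[(i)]
\item $\limsup_{x\to\infty}M(x)/\log_2x>0$;
\item $\liminf_{x\to\infty}M(x)/\log_4x>0$.
\end{enumerate}
Then for every irrational $\lambda$ and every $z\in\C$ there is $\eta>0$ such that
$$Z\big(F(\lambda,m,k,\cdot)-z;\sigma_1,\sigma_2,T\big)\gg T\qquad\text{whenever }1\le\sigma_1<\sigma_2\le1+\eta.$$
If in place of \textup{(i)} or \textup{(ii)} we only assume $M(x)\to\infty$, the conclusion holds for almost every $\lambda$.
\end{theorem}

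If $M(x)$ is bounded then so is $F(\lambda,m,k,s)$ for $\sigma>1$, by \eqref{eq:powers} below. The condition in the last assertion is therefore necessary. Conditions (i) and (ii) are both optimal, even if one asks for a single zero and keeps the first two hypotheses of \cite{R}.

\begin{theorem}\label{th:sharp}
Let $\eps(x)$ be a positive function tending to $0$ as $x\to\infty$. There are an irrational $\lambda$ and a completely multiplicative $f$ with values in $\{0,1\}$ such that
$$M(x)\ge\eps(x)\log_2x\ \text{ for arbitrarily large }x,\qquad M(x)\ge\eps(x)\log_4x\ \text{ for all large }x,$$
and $F(\lambda,1,1,s)$ has no zeros with $\sigma>1$.
\end{theorem}

For the usual $L$-functions, normalized so that the critical line is $\sigma=1/2$, we obtain the following.

\begin{corollary*}
Suppose that $\sum f(n)n^{-s}$ is an Artin $L$-function of positive degree, or the $L$-function of a unitary cuspidal automorphic representation $\pi$ of $\mathrm{GL}_r(\mathbb A_\Q)$, where either $r=2$ or $\pi$ satisfies the Ramanujan conjecture at the finite places. Then the conclusion of Theorem \ref{th:main} holds for every irrational $\lambda$ and every class $m$ mod $k$ on which $f$ is not identically zero.
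\end{corollary*}

\begin{proof}
In the Artin case and under the Ramanujan conjecture, $|f(n)|$ is at most a divisor function $d_r(n)$, which gives \eqref{H}. For $\mathrm{GL}_2$, \eqref{H} is the Rankin--Selberg bound. In the Artin case (i) follows by summing over the completely split primes.

In the automorphic case the simple pole of $L(s,\pi\times\tilde\pi)$ gives $\sum_p|f(p)|^2p^{-\sigma}\sim\log\frac1{\sigma-1}$ as $\sigma\to1^+$ (see \cite[Chapter 5]{IK}). Higher prime powers are negligible here, by the Ramanujan conjecture or by the Kim--Sarnak exponent $7/64$ \cite{Kim}. We also have $\sum_p|f(p)|^4p^{-\sigma}\ll\log\frac1{\sigma-1}$. This is clear under the Ramanujan conjecture. For $r=2$ it follows from Rankin--Selberg theory for the adjoint lift \cite{GJ}, whose coefficient at an unramified prime is $|f(p)|^2-1$. H\"older's inequality now gives $\sum_p|f(p)|p^{-\sigma}\gg\log\frac1{\sigma-1}$, which rules out $M(x)=o(\log_2x)$.
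\end{proof}

In particular, holomorphic and Maass newforms of any level are covered unconditionally. The use of a fourth moment in place of the Ramanujan bound appears, for finite combinations of $L$-functions, in \cite[Remark (3)]{BT} and \cite{An}. For a general $\pi$ with $r\ge3$ we have no unconditional result, because we cannot show that $M(x)\to\infty$. No proof for all irrational $\lambda$ can avoid this point: if $M(x)$ were bounded, $L(s,\pi)$ would converge absolutely and be bounded away from $0$ for $\sigma\ge1$, and its twists by small $\lambda$ would have no zeros there.

Section \ref{sec:exp} contains the estimates for exponential sums that we need. In Section \ref{sec:index} we show that a zero-free strip close to $\sigma=1$ forces non-vanishing on a polydisc in the variables attached to the large primes. Theorem \ref{th:main} is deduced in Section \ref{sec:main} by constructing a zero-free entire function that contradicts Hadamard's factorization theorem. Theorem \ref{th:sharp} is proved in Section \ref{sec:sharp}.

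\medskip
Our last result, proved in Section \ref{sec:range}, concerns the whole interval $[1,\sigma^*]$. Density of the real parts of the zeros in this interval was proved for certain Epstein zeta functions by Bombieri and Mueller \cite{BM}, and was suggested for linear combinations of $L$-functions by Bombieri and Ghosh \cite[p.~230]{BG}. Righetti \cite{R2} showed that it fails in general, and determined when it holds in a family of Davenport--Heilbronn type. We show that it holds whenever the first coefficient is the largest.

\begin{theorem}\label{th:range}
Let $1\le m\le k$ with $(m,k)=1$, and let $A(s)=\sum_{n\equiv m\,(k)}a(n)n^{-s}$, where $a(m)\ne0$ and $|a(n)|\le|a(m)|$ for all $n$. Suppose that $A(s)$ has zeros with $\sigma>1$, and let $\sigma^*$ be the supremum of their real parts. Then $Z(A;\sigma_1,\sigma_2,T)\gg T$ whenever $1\le\sigma_1<\sigma_2\le\sigma^*$.
\end{theorem}

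Since $L(\lambda,m/k,s)=k^se(-\lambda m/k)\sum_{n\equiv m\,(k)}e(\lambda n/k)n^{-s}$, Theorem \ref{th:lerch} follows from Theorem \ref{th:main} with $f=1$ and Theorem \ref{th:range}.

\begin{remarks*}
(a) Theorem \ref{th:range} also applies when $\alpha$ and $\lambda$ are both rational. With \cite{DH} it gives the conclusion of Theorem \ref{th:lerch} for the Hurwitz zeta function with rational $\alpha\ne1/2,1$.

(b) The hypothesis of Theorem \ref{th:range} cannot be relaxed to $|a(n)|\le C|a(m)|$ for any $C>1$, even for irrational twists. Let $f(n)=1$ for odd $n$ and $f(n)=C$ for even $n$. Then $F(1/2,1,1,s)=((C+1)2^{-s}-1)\zeta(s)$ vanishes at $\sigma_0=\log(C+1)/\log2>1$, and is bounded away from $0$ on any fixed closed strip inside $1<\sigma<\sigma_0$. For $\lambda$ close to $1/2$ this strip remains zero-free, and a zero remains near $\sigma_0$.

(c) Under (i), our proof of Theorem \ref{th:main} allows $e(\lambda n)$ to be replaced by any function $h(n)$ of modulus $1$ such that
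\begin{equation}\label{K}
\sum_{p\le x}\frac{h(up)\overline{h(vp)}}{p}=o(\log_2x)\qquad\text{for all fixed positive integers }u\ne v.
\end{equation}
This includes $h(n)=e(\lambda n^\kappa)$ with real $\lambda\ne0$ and non-integral $\kappa>0$, and $h(n)=e(P(n))$ with $P$ a real polynomial having an irrational non-constant coefficient. Indeed, $\lambda(u^\kappa-v^\kappa)p^\kappa$ and $P(up)-P(vp)$ are uniformly distributed mod $1$ as $p$ runs over the primes (see \cite{BKMST}).
\end{remarks*}

\subsection*{Notation}
The letters $p$ and $\ell$ denote primes, $v_p$ is the $p$-adic valuation, $\phi$ is Euler's function, and $\|x\|$ is the distance from $x$ to the nearest integer. We write $p\sim X$ for $X<p\le2X$. For a set $E$ of primes, $\langle E\rangle$ is the set of positive integers with all prime factors in $E$; and $n\mid N^\infty$ means that every prime factor of $n$ divides $N$. If $A(s)=\sum a(n)n^{-s}$ and $\varphi$ is completely multiplicative, then $A^\varphi(s)=\sum a(n)\varphi(n)n^{-s}$. The completely multiplicative functions of modulus $1$ form a compact group $\Omega$, a product of circles indexed by the primes, with Haar probability measure $d\varphi$.

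\section{Exponential sums over products of two primes}\label{sec:exp}

Put $V(\theta,X)=\sum_{p\sim X}e(\theta p)\log p$. We shall use primes that are doubly exponentially large in terms of the available saving, so we cannot afford to lose a power of $\log X$. Log-free bounds much sharper than the next one are known (see e.g.\ \cite{Sr}). We include a short deduction from the classical estimates.

\begin{lemma}\label{lem:linear}
Let $R\ge1$, $Q\ge2$ and $X\ge Q^2$. If $\|r\theta\|>1/Q$ for all integers $1\le r\le R$, then $V(\theta,X)\ll XR^{-1/5}$.
\end{lemma}

\begin{proof}
By Dirichlet's theorem there is a reduced fraction $a/r$ with $r\le Q$ and $|r\theta-a|\le1/Q$. Then $R<r\le X^{1/2}$, and it suffices to prove $V(\theta,X)\ll Xr^{-1/5}$ for large $X$. Let $L=\log X$. Vinogradov's estimate \cite[\S25]{Da} gives
\begin{equation}\label{eq:vin}
V(\theta,X)\ll(Xu^{-1/2}+X^{4/5}+X^{1/2}u^{1/2})L^4\qquad\text{if }|\theta-b/u|\le u^{-2},\ (b,u)=1.
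\end{equation}
For $u=r$ this is $\ll Xr^{-2/5}L^4$, which is enough if $r\ge L^{20}$.

Suppose that $r<L^{20}$, and take a reduced fraction $b/u$ with $u\le X/L^{20}$ and $|u\theta-b|\le L^{20}/X$. If $u\ge L^{20}$, then \eqref{eq:vin} gives $V(\theta,X)\ll XL^{-6}\le Xr^{-1/5}$. If $u<L^{20}$, the major arc estimate \cite[\S26]{Da} gives $V(\theta,X)\ll X/\phi(u)+XL^{-4}$. In this case either $b/u=a/r$ or $1/(ru)\le r^{-2}+L^{20}/(uX)$. Both imply $u\ge r/2$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:bilinear}
Let $q$ be the denominator of a convergent of the irrational number $\lambda$, let $n$ be a positive integer with $n^2<q$, and let $X,Y\ge4q^2$. For any complex numbers $a_p,b_p$ we have
$$\Big|\sum_{p\sim X}\sum_{p'\sim Y}a_pb_{p'}e(\lambda npp')\Big|^2\ll q^{-1/200}\frac{XY}{\log X\log Y}\sum_{p\sim X}|a_p|^2\sum_{p'\sim Y}|b_{p'}|^2.$$
\end{lemma}

\begin{proof}
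We may assume that $q$ is large. Put $\theta=n\lambda$ and $R=q^{1/40}$. By the best approximation property of convergents, $\|r\lambda\|>1/(2q)$ for $1\le r<q$. Lemma \ref{lem:linear}, with the parameters $q^{1/4}$ and $2q$, therefore gives
$$V(j\theta,X)\ll Xq^{-1/20}=XR^{-2}\qquad(1\le j\le q^{1/4}).$$
Let $1\le r\le R$ and $\beta\in\R$. Majorizing an interval by a multiple of the Fej\'er kernel of order $\lfloor R^2/2\rfloor$, we get
$$\sum_{\substack{p\sim X\\ \|r\theta p-\beta\|\le R^{-2}}}\log p\ll R^{-2}\sum_{0\le j\le R^2}|V(jr\theta,X)|\ll XR^{-2}.$$
So, given $p_1$, only $O(X/(R\log X))$ primes $p_2\sim X$ satisfy $\|r\theta(p_1-p_2)\|\le R^{-2}$ for some $1\le r\le R$. For these we use $V(\theta(p_1-p_2),Y)\ll Y$. For the others, Lemma \ref{lem:linear} with $Q=R^2$ gives the bound $O(YR^{-1/5})$. Hence
$$\sum_{p_2\sim X}|V(\theta(p_1-p_2),Y)|\ll R^{-1/5}\frac{XY}{\log X}.$$
By the Cauchy--Schwarz inequality, the left-hand side in the lemma is at most
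$$\frac1{\log Y}\sum_{p'\sim Y}|b_{p'}|^2\sum_{p_1,p_2\sim X}|a_{p_1}a_{p_2}|\,|V(\theta(p_1-p_2),Y)|,$$
and we conclude with $2|a_{p_1}a_{p_2}|\le|a_{p_1}|^2+|a_{p_2}|^2$.
\end{proof}

Now let $f$ be multiplicative and satisfy \eqref{H}, and put $w_p=|f(p)|/p$. Then $f(n)\ll n^{2/3}$, the series $\sum|f(n)|n^{-\sigma}$ converges for $\sigma>1$, and $\sum|f(n)|^2n^{-\sigma}\ll(\sigma-1)^{-B-1}$ for $1<\sigma\le2$. Moreover
\begin{equation}\label{eq:powers}
\sum_pw_p^2<\infty,\qquad\sum_p\sum_{j\ge2}\frac{|f(p^j)|}{p^j}\le\Big(\sum_n\frac{|f(n)|^2}{n^{5/4}}\Big)^{1/2}\Big(\sum_p\sum_{j\ge2}p^{-3j/4}\Big)^{1/2}<\infty.
\end{equation}
Taking $\sigma=1+1/\log x$ gives $\prod_{p\le x}(1+|f(p)|^2/(3p))\ll(\log x)^{B+1}$, so $\sum_{p\le x}\min(1,|f(p)|^2/p)\ll\log_2x$. Let $\cG$ be the set of primes with $|f(p)|^2\le p$. There are $O(\log_2x)$ primes up to $x$ outside $\cG$, and $w_p\ll p^{-1/3}$. Thus
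\begin{equation}\label{eq:good}
\sum_{p\le x,\ p\in\cG}\frac{|f(p)|^2}p\ll\log_2x,\qquad\sum_{p\notin\cG}w_p<\infty.
\end{equation}

Let $h$ be an arithmetic function of modulus $1$. For finitely supported probability measures $\mu,\mu'$ on the primes, put
$$\cB_n(\mu,\mu')=\sup_{|c|,|c'|\le1}\Big|\sum_{p,p'}\mu(p)\mu'(p')c(p)c'(p')h(npp')\Big|\le1.$$
We say that $h$ \emph{oscillates on} $f$ if there are such measures $\mu_\nu$ and positive numbers $\eps_\nu\to0$ with
\begin{equation}\label{eq:osc}
\mu_\nu(p)\le\eps_\nu w_p\ \text{ for all }p,\qquad\lim_{\nu\to\infty}\cB_n(\mu_\nu,\mu_\nu)=0\ \text{ for all }n\ge1.
\end{equation}

\begin{proposition}\label{prop:osc}
Let $f$ be multiplicative and satisfy \eqref{H}.
\begin{enumerate}[(a)]
\item If \textup{(i)} holds, every $h$ of modulus $1$ satisfying \eqref{K} oscillates on $f$.
\item If \textup{(i)} or \textup{(ii)} holds, $e(\lambda n)$ oscillates on $f$ for every irrational $\lambda$.
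\item If $M(x)\to\infty$, then $e(\lambda n)$ oscillates on $f$ for almost every $\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We use the Cauchy--Schwarz argument behind the Daboussi--K\'atai criterion \cite{Ka}. By (i), \eqref{eq:good} and \eqref{K}, for a suitable $\delta>0$ we can choose $1=x_0<x_1<\cdots$ successively so that the sets $S_r=\cG\cap(x_{r-1},x_r]$ satisfy
$$W_r:=\sum_{p\in S_r}w_p\ge\delta\log_2x_r\ge r,$$
and so that
$$\Big|\sum_{p\le x_r}\frac{h(np_1p)\overline{h(np_2p)}}p\Big|\le\frac{\log_2x_r}{r^2}$$
for all $n\le r$ and all distinct $p_1,p_2\le x_{r-1}$. Let $\rho_r$ be the probability measure $w_p/W_r$ on $S_r$. For $j<r$ and $n\le r$ we have
$$\cB_n(\rho_j,\rho_r)^2\le\Big(\frac1{W_r^2}\sum_{p\in S_r}\frac{|f(p)|^2}p\Big)\sum_{p_1,p_2}\rho_j(p_1)\rho_j(p_2)\Big|\sum_{p\le x_r}\frac{h(np_1p)\overline{h(np_2p)}}p\Big|.$$
The first factor is $O(1/\log_2x_r)$ by \eqref{eq:good}, so
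$$\cB_n(\rho_j,\rho_r)^2\ll\sum_p\rho_j(p)^2+r^{-2}\ll j^{-2}.$$
Put $\mu_\nu=\nu^{-1}\sum_{\nu<r\le2\nu}\rho_r$. Then $\mu_\nu(p)\le w_p/\nu$. Bounding the $\nu$ diagonal terms $\cB_n(\rho_r,\rho_r)$ by $1$, we get $\cB_n(\mu_\nu,\mu_\nu)\ll1/\nu$ for $n\le\nu$.

(b) Lemma \ref{lem:linear} shows that $V(\theta,X)=o(X)$ for each irrational $\theta$, so $e(\lambda n)$ satisfies \eqref{K}. By (a) we may therefore assume that (ii) holds and that $M(x)=o(\log_2x)$. Let $q\to\infty$ through the denominators of the convergents of $\lambda$, and put
$$x=\exp\exp(q^{1/1000}),\qquad S=\cG\cap(4q^2,x],\qquad W=\sum_{p\in S}w_p.$$
Since $\log_4x\sim\log_2q$, we have $W=M(x)-M(4q^2)+O(1)\gg\log_2q$, so $W\to\infty$. Let $\mu$ be the probability measure $w_p/W$ on $S$. Split $S$ into the ranges $p\sim X$, with $X=2^jq^2<x$ and $j\ge2$. For $n^2<q$, Lemma \ref{lem:bilinear}, the Cauchy--Schwarz inequality and \eqref{eq:good} give
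\begin{align*}
W^2\cB_n(\mu,\mu)&\ll q^{-1/400}\bigg(\sum_X\Big(\frac X{\log X}\sum_{p\sim X,\ p\in S}w_p^2\Big)^{1/2}\bigg)^2\\
&\le q^{-1/400}\Big(\sum_X\frac1{\log X}\Big)\sum_{p\in S}\frac{|f(p)|^2}p\ll q^{-1/400}(\log_2x)^2=q^{-1/2000}.
\end{align*}
This proves \eqref{eq:osc}.

(c) Choose $x_\nu$ with $M(x_\nu)\ge\nu$, and let $\mu_\nu(p)=w_p/M(x_\nu)$ for $p\le x_\nu$. Two applications of the Cauchy--Schwarz inequality give
$$\cB_n(\mu_\nu,\mu_\nu)^4\le\sum_{p_1,\dots,p_4}\mu_\nu(p_1)\cdots\mu_\nu(p_4)\,e\big(\lambda n(p_1-p_2)(p_3-p_4)\big).$$
The right-hand side is non-negative, and its integral over $0\le\lambda\le1$ is at most $2\sum_p\mu_\nu(p)^2\ll\nu^{-2}$. Hence, for almost every $\lambda$, it is summable in $\nu$ for all $n$.
\end{proof}

\section{Zero-free lines of Dirichlet series}\label{sec:index}

Throughout this section $A(s)=\sum_{n\ge m}a(n)n^{-s}$ converges absolutely for $\sigma>1$, $a(m)\ne0$, and $\sigma_0>1$ is fixed. We first recall Bohr's classical argument.

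\begin{lemma}\label{lem:bohr}
If $A^\varphi(\sigma_0)=0$ for some $\varphi\in\Omega$, then $Z(A;\sigma_1,\sigma_2,T)\gg T$ whenever $1\le\sigma_1<\sigma_0<\sigma_2$.
\end{lemma}

\begin{proof}
Take a closed disc $K$ centred at $\sigma_0$, inside the strip, on whose boundary $A^\varphi$ does not vanish. By absolute convergence and Rouch\'e's theorem, $A^\psi$ has a zero in $K$ for every $\psi$ in a neighbourhood $U$ of $\varphi$. By the Kronecker--Weyl theorem, the set of $\tau>0$ for which $n\mapsto n^{-i\tau}$ lies in $U$ has positive lower density. For such $\tau$ there is a zero of $A$ in $K+i\tau$, and each zero arises from a set of $\tau$ of bounded measure.
\end{proof}

In the opposite case we attach an integer $N$ to the line $\sigma=\sigma_0$, which we call its \emph{index}. The notion is classical: $-\log N$ is the mean motion studied by Jessen and Tornehave \cite{JT}, and $(v_p(N))_p$ corresponds to the order of a component of the complement of an amoeba \cite{FPT}. The convex function used below is their Jensen function. For us the main point is the inequality (b), which remains useful as $\sigma_0\to1$.

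\begin{lemma}\label{lem:index}
Suppose that $a(n)\ll n^\theta$ with $\theta<1$, and that $A^\varphi(\sigma_0)\ne0$ for all $\varphi\in\Omega$. Then there is a positive integer $N$ with the following properties.
\begin{enumerate}[(a)]
\item Let $\Delta$ be the set of completely multiplicative $\varphi$ with $|\varphi(p)|=1$ for $p\mid N$ and $|\varphi(p)|\le1$ for $p\nmid N$. For $\varphi\in\Delta$ we have $A^\varphi(\sigma_0)\ne0$, and $A^\varphi(\sigma_0)$, regarded as a function of $\varphi(p)$ alone, has exactly $v_p(N)$ zeros in the open unit disc.
\item For $0\le\tau\le2(1-\theta)$,
$$\Big(\frac Nm\Big)^\tau\le\sum_{n\mid N^\infty}\Big|\frac{a(n)}{a(m)}\Big|^2\Big(\frac mn\Big)^{2\sigma_0-\tau}.$$
\item If $N=m$, then $A(s)\ne0$ for $\sigma>\sigma_0$.
\item If $(m,k)=1$ and $a(n)=0$ unless $n\equiv m\pmod k$, then $N\equiv m\pmod k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $G(\varphi)=A^\varphi(\sigma_0)$ is continuous on the product of the closed discs $|\varphi(p)|\le1$ and holomorphic in each variable. By compactness, $|G|\ge\delta>0$ on $\Omega$. For $\varphi\in\Omega$, let $u_p$ be the number of zeros of $G$ in the open unit disc of the variable $\varphi(p)$. This is a winding number, so it is locally constant in $\varphi$, and hence constant. We have $u_p=0$ as soon as $2\sum_{p\mid n}|a(n)|n^{-\sigma_0}<\delta$, so we may define $N=\prod_pp^{u_p}$.

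For a finite set $E$ of primes not dividing $N$, let $\Delta_E$ be the set of $\varphi\in\Delta$ with $|\varphi(p)|=1$ for $p\notin E$. Suppose that $|G|\ge\delta$ on $\Delta_E$, and let $p\notin E$, $p\nmid N$. Since $\Delta_E$ is connected, the number of zeros in the variable $\varphi(p)$ is $u_p=0$ throughout $\Delta_E$. The minimum modulus principle then gives $|G|\ge\delta$ on $\Delta_{E\cup\{p\}}$. By induction and continuity,
\begin{equation}\label{eq:delta}
|G|\ge\delta\quad\text{on }\Delta.
\end{equation}
As $\Delta$ is connected, (a) follows.

(b) Let $E$ now be a finite set of primes with $N\in\langle E\rangle$, and put
$$A_E(s)=\sum_{n\in\langle E\rangle}\frac{a(n)}{n^s},\qquad J_E(\sigma)=\int_\Omega\log|A_E^\varphi(s)|\,d\varphi\qquad(\sigma>\theta).$$
The series converges absolutely. The integral is subharmonic in $s$ and independent of $t$, so $J_E$ is convex.

Write $A_E^\varphi(\sigma)$ as a power series in the variables $z_p=\varphi(p)p^{-\sigma}$, $p\in E$. By (a) and continuity, for radii $r_p$ close to $p^{-\sigma_0}$ this series has no zeros on the torus $|z_p|=r_p$, and has winding number $v_p(N)$ in $z_p$. By Jensen's formula, the mean of the logarithm of its modulus over this torus is $\sum_pv_p(N)\log r_p$ plus a constant. Thus
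\begin{equation}\label{eq:slope}
J_E'(\sigma_0)=-\log N.
\end{equation}
Also $J_E(\sigma_0)$ does not depend on $E$, by (a) and the mean value property in the variables with $p\nmid N$. If $m\in\langle E\rangle$, the convex function $J_E(\sigma)+\sigma\log m$ tends to $\log|a(m)|$ as $\sigma\to\infty$, so it is non-increasing. Hence $J_E(\sigma_0)\ge\log|a(m)m^{-\sigma_0}|$ for every $E$.

Take for $E$ the set of prime factors of $N$. By convexity and \eqref{eq:slope}, followed by the concavity of the logarithm and Parseval's identity,
$$\log|a(m)m^{-\sigma_0}|+\frac\tau2\log N\le J_E\Big(\sigma_0-\frac\tau2\Big)\le\frac12\log\sum_{n\mid N^\infty}|a(n)|^2n^{\tau-2\sigma_0}.$$
This is (b).

(c) Let $N=m\in\langle E\rangle$. The convex non-increasing function $J_E(\sigma)+\sigma\log m$ has derivative $0$ at $\sigma_0$, so it is constant for $\sigma\ge\sigma_0$. The function $H_\varphi(s)=m^sA_E^\varphi(s)$ is bounded and holomorphic for $\sigma\ge\sigma_0$. Hence, for $\sigma>\sigma_0$,
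$$\log|H_\varphi(\sigma)|\le\frac1\pi\int_\R\log|H_\varphi(\sigma_0+it)|\frac{(\sigma-\sigma_0)\,dt}{(\sigma-\sigma_0)^2+t^2}.$$
The two sides have the same mean over $\Omega$, so they are equal for almost all $\varphi$. By \eqref{eq:delta} and continuity, $|H_\varphi(\sigma)|\ge\delta m^{\sigma_0}$ for all $\varphi\in\Omega$. It remains to let $E$ exhaust the primes and to take $\varphi(n)=n^{-it}$.

(d) Since $G$ does not depend on $\varphi(p)$ for $p\mid k$, we have $(N,k)=1$. Let $E$ be the set of prime factors of $N$. On the torus with coordinates $(\varphi(p))_{p\in E}$, the function $A_E^\varphi(\sigma_0)/\varphi(N)$ has no zeros and has winding number $0$ in each variable. So it equals $\exp b(\varphi)$ with $b$ continuous. For a Dirichlet character $\chi$ mod $k$ we have $A_E^{\chi\varphi}=\chi(m)A_E^\varphi$, whence
$$\exp\big(b(\chi\varphi)-b(\varphi)\big)=\chi(m)\overline{\chi(N)}.$$
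Thus $b(\chi\varphi)-b(\varphi)$ is constant. Its mean is $0$, so $\chi(N)=\chi(m)$ for every $\chi$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

Let $h$ oscillate on $f$. Put $g(n)=h(n)$ if $n\equiv m\pmod k$ and $g(n)=0$ otherwise, and let $D(s)=\sum f(n)g(n)n^{-s}$. Fix $z\in\C$ and put
$$\Sigma=\{\sigma>1:D^\varphi(\sigma)\ne z\text{ for all }\varphi\in\Omega\}.$$
We shall show that $D$ is not constant and that $1$ is not a limit point of $\Sigma$. By Proposition \ref{prop:osc} and Lemma \ref{lem:bohr}, this proves Theorem \ref{th:main} and Remark (c).

Let $\mu_\nu$ and $\eps_\nu$ be as in \eqref{eq:osc}. The $\mu_\nu$-measure of any fixed finite set tends to $0$. Passing to a subsequence, we may therefore assume that some reduced class $b$ mod $k$ has measure at least $1/(2k)$ for every $\nu$. This class contains infinitely many primes with $f(p)\ne0$. Take $n_0\equiv m\pmod k$ with $f(n_0)\ne0$, and multiply it by $\phi(k)-1$ distinct such primes not dividing $n_0$. This gives an integer $n_1$ with
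$$f(n_1)\ne0,\qquad n_1b\equiv m\pmod k.$$
In particular $f(n_1p)g(n_1p)\ne0$ for infinitely many $p$, so $D$ is not constant.

Suppose that $1$ is a limit point of $\Sigma$. Write $D(s)-z=\sum_{n\ge m_0}a(n)n^{-s}$ with $a(m_0)\ne0$. By Lemma \ref{lem:index}(b) with $\theta=2/3$ and $\tau=1/2$, the index $N$ of any $\sigma\in\Sigma$ satisfies
$$\Big(\frac N{m_0}\Big)^{1/2}\le\sum_{n\ge m_0}\Big|\frac{a(n)}{a(m_0)}\Big|^2\Big(\frac{m_0}n\Big)^{3/2}<\infty.$$
So we may fix $y\ge n_1$ larger than all these indices. By Lemma \ref{lem:index}(a),
\begin{equation}\label{eq:polydisc}
D^\varphi(\sigma)\ne z\quad\text{if }\sigma\in\Sigma,\quad|\varphi(p)|=1\text{ for }p\le y,\quad|\varphi(p)|\le1\text{ for }p>y.
\end{equation}

Let $\cN$ be the set of positive integers with no prime factor above $y$, and note that $\sum_{n\in\cN}|f(n)|/n<\infty$. Put $c(p)=\overline{h(n_1p)}$ if $p>y$ and $p\equiv b\pmod k$, and $c(p)=0$ otherwise. After passing to a further subsequence, the limit
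$$\gamma(n)=\lim_{\nu\to\infty}\sum_p\mu_\nu(p)c(p)g(np)$$
exists for every $n$. We have $|\gamma(n)|\le1$ and $\gamma(n_1)\ge1/(2k)$. By the uniqueness of Fourier coefficients on $\Omega$, we can fix $\psi\in\Omega$ with
$$\kappa:=\sum_{n\in\cN}\frac{f(n)\psi(n)\gamma(n)}n\ne0.$$

For complex $\xi$ with $|\xi|\le1/\eps_\nu$, define a completely multiplicative $\varphi=\varphi_{\nu,\xi}$ by
$$\varphi(p)=\psi(p)\quad(p\le y),\qquad\frac{f(p)\varphi(p)}p=\xi\mu_\nu(p)c(p)\quad(p>y,\ \mu_\nu(p)\ne0),$$
and $\varphi(p)=0$ for the remaining primes. By \eqref{eq:osc}, $|\varphi(p)|\le\eps_\nu|\xi|\le1$ for $p>y$. Only finitely many $\varphi(p)$ are non-zero. So for fixed $\nu$ the series $D^\varphi(\sigma)$ converges absolutely and uniformly for $\sigma\ge1$ and $|\xi|\le1/\eps_\nu$, and we may put
$$\Phi_\nu(\xi)=D^{\varphi_{\nu,\xi}}(1)-z.$$
This is holomorphic for $|\xi|<1/\eps_\nu$. By \eqref{eq:powers},
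\begin{equation}\label{eq:type}
|\Phi_\nu(\xi)|\le|z|+\prod_p\Big(1+\sum_{j\ge1}\frac{|f(p^j)\varphi(p)^j|}{p^j}\Big)\le Ce^{|\xi|},
\end{equation}
with $C$ independent of $\nu$ and $\xi$.

The coefficient of $\xi^j$, for $j\ge1$, comes from the integers with exactly $j$ prime factors above $y$, counted with multiplicity. By dominated convergence,
$$\Phi_\nu'(0)=\sum_{n\in\cN}\frac{f(n)\psi(n)}n\sum_p\mu_\nu(p)c(p)g(np)\longrightarrow\kappa.$$
Similarly,
$$\Phi_\nu''(0)=\sum_{n\in\cN}\frac{f(n)\psi(n)}n\bigg(\sum_{p,p'}\mu_\nu(p)\mu_\nu(p')c(p)c(p')g(npp')+O\Big(\eps_\nu^2\sum_p\Big(w_p^2+\frac{|f(p^2)|}{p^2}\Big)\Big)\bigg),$$
where the error term corrects the contribution of $p=p'$. When $c(p)c(p')\ne0$, the condition $npp'\equiv m\pmod k$ reduces to $nb^2\equiv m\pmod k$. The double sum is therefore at most $\cB_n(\mu_\nu,\mu_\nu)$ in modulus. By \eqref{eq:powers}, \eqref{eq:osc} and dominated convergence, $\Phi_\nu''(0)\to0$.

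For large $\nu$ the function $\Phi_\nu$ is not constant. Letting $\sigma\to1$ through $\Sigma$ in \eqref{eq:polydisc}, we see from Hurwitz's theorem that it has no zeros in $|\xi|<1/\eps_\nu$. By \eqref{eq:type} and Montel's theorem, a subsequence converges locally uniformly to an entire function $\Phi$ with
$$|\Phi(\xi)|\le Ce^{|\xi|},\qquad\Phi'(0)=\kappa\ne0,\qquad\Phi''(0)=0.$$
By Hurwitz's theorem again, $\Phi$ has no zeros. Hadamard's theorem gives $\Phi(\xi)=e^{u+v\xi}$ for some constants $u,v$. But then $\kappa^2=\Phi'(0)^2=\Phi(0)\Phi''(0)=0$, a contradiction.\hfill\qed

\section{Proof of Theorem \ref{th:sharp}}\label{sec:sharp}

Replacing $\eps(x)$ by $\sup_{u\ge x}\eps(u)$ for large $x$, we may assume that it is non-increasing. By the Siegel--Walfisz theorem \cite[\S22]{Da}, if $q$ is a sufficiently large power of $2$ and $u\ge e^q$, there are at least $u/(q\log u)$ primes $p\le u$ with $p\equiv1\pmod q$. Partial summation gives
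\begin{equation}\label{eq:sw}
\sum_{\substack{p\le x\\p\equiv1\,(q)}}\frac1p\ge\frac{\log_2x-\log q}q\ge\frac{\log_2x}{2q}\qquad\text{for }x\ge\exp\exp(q^2).
\end{equation}
Let $q_1$ be a sufficiently large power of $2$. Given $q_j$, choose $y_j\ge\exp\exp(q_j^2)$ with $\eps(y_j)\le1/(6q_j)$, and let $q_{j+1}$ be the power of $2$ with
$$\exp\big((\log y_j)^2\big)\le q_{j+1}<2\exp\big((\log y_j)^2\big).$$
Put $\lambda=\sum_{j\ge1}1/q_j$ and $\lambda_j=1/q_1+\dots+1/q_j$. The binary expansion of $\lambda$ has infinitely many ones, separated by unbounded gaps, so $\lambda$ is irrational. Let $P_j$ be the set of primes $p\le y_j$ with $p\equiv1\pmod{q_j}$. These sets are disjoint, and we let $f$ be the characteristic function of $\langle\bigcup_jP_j\rangle$.

We first check the growth of $M$. By \eqref{eq:sw},
$$M(y_j)\ge\frac{\log_2y_j}{2q_j}\ge\eps(y_j)\log_2y_j.$$
If $y_j\le x\le\exp\exp(q_{j+1}^2)$, then $\log_4x\le\log(2\log q_{j+1})\le3\log_2y_j$, and so
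$$M(x)\ge M(y_j)\ge\frac{\log_4x}{6q_j}\ge\eps(x)\log_4x.$$
If $\exp\exp(q_{j+1}^2)\le x\le y_{j+1}$, then \eqref{eq:sw} gives
$$M(x)\ge\frac{\log_2x}{2q_{j+1}}\ge\frac12(\log_2x)^{1/2}\ge\eps(x)\log_4x.$$

Now let $\sigma>1$ and write $F(\theta,s)=F(\theta,1,1,s)$. The Euler product shows that $F(0,s)\ne0$. Put $E_j=P_1\cup\dots\cup P_j$. Every prime $p\notin E_j$ with $f(p)=1$ is congruent to $1$ mod $q_{j+1}$. Hence, for $\theta=\lambda_j$ and for $\theta=\lambda_{j+1}$,
$$\frac{F(\theta,s)}{F(0,s)}=\prod_{p\in E_j}(1-p^{-s})\sum_{n\in\langle E_j\rangle}\frac{e(\theta n)}{n^s}.$$
With $\delta=1/\log y_j$ we have $|e(n/q_{j+1})-1|\le2\pi(n/q_{j+1})^\delta\le2\pi n^\delta/y_j$, and $p^\delta<3$ for $p\le y_j$. Therefore
$$\Big|\frac{F(\lambda_{j+1},s)-F(\lambda_j,s)}{F(0,s)}\Big|\le\frac{2\pi}{y_j}\prod_{p\le y_j}\frac{1+p^{-1}}{1-p^{\delta-1}}\ll\frac{(\log y_j)^4}{y_j},$$
with an absolute constant. If $q_1$ is large enough, the sum of these bounds over $j$ is at most $1/2$. Since $F(\lambda_1,s)=e(1/q_1)F(0,s)$ and $F(\lambda_j,s)\to F(\lambda,s)$, we conclude that
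$$|F(\lambda,s)|\ge\tfrac12|F(0,s)|>0\qquad(\sigma>1).$$
This proves the theorem.\hfill\qed

\section{Proof of Theorem \ref{th:range}}\label{sec:range}

Let $1<\sigma_0<\sigma^*$. By Lemma \ref{lem:bohr} it suffices to find $\varphi\in\Omega$ with $A^\varphi(\sigma_0)=0$. Suppose that there is none, and let $N$ be the index given by Lemma \ref{lem:index} with $\theta=0$. Put $n_j=m+jk$ for $j\ge0$. By parts (c) and (d) of that lemma, $N=n_I$ for some $I\ge1$. In particular $(N,k)=1$.

If $m=1$, part (b) with $\tau=1$ gives
$$N\le\sum_{n\mid N^\infty}n^{1-2\sigma_0}<\frac N{\phi(N)}\le N,$$
which is impossible. So assume that $m\ge2$, and let $\cJ=\{j\ge0:n_j\mid N^\infty\}$. Since $n_j/m\ge j+1$, part (b) gives
\begin{equation}\label{eq:J}
(I+1)^\tau\le\sum_{j\in\cJ}(j+1)^{\tau-2}\qquad(0\le\tau\le1/2).
\end{equation}
With $\tau=0$ this forces $0\in\cJ$, because $\zeta(2)-1<1$. So every prime factor of $m$ divides $N$, and hence divides $I$. With $\tau=1/2$ we get $I+1\le\zeta(3/2)^2<7$. Thus $2\le I\le5$, and $m$ has no prime factor above $5$.

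We claim that $N$ has no prime factor above $5$ either. Suppose that $\ell\ge7$ divides $N$, so that $\ell\nmid mk$. For $\varphi\in\Omega$ write
$$\frac{m^{\sigma_0}}{a(m)}A^\varphi(\sigma_0)=\sum_{v\ge0}G_v(\varphi)\varphi(\ell)^v,$$
where $G_v$ does not depend on $\varphi(\ell)$. By Lemma \ref{lem:index}(a) this power series in $\varphi(\ell)$ has a zero in the unit disc. So $|G_0|\le\sum_{v\ge1}|G_v|$ everywhere on $\Omega$. Taking norms in $L^2(\Omega)$, we get
\begin{equation}\label{eq:mink}
1\le\sum_{v\ge1}\Big(\sum_{j:\ v_\ell(n_j)=v}(j+1)^{-2}\Big)^{1/2}.
\end{equation}
The indices that occur are $j=j_0+\ell u$ with $u\ge0$, where $1\le j_0<\ell$. We split the range of $u$, using the subadditivity of the square root. The term $u=0$ contributes at most $1/2$. For $r\ge1$, at most one $u$ in the range $7^{r-1}\le u<7^r$ has $v_\ell(n_j)>r$, since any two would be congruent mod $\ell^r$. So at most $r+1$ values of $v$ occur in this range. By the Cauchy--Schwarz inequality its contribution is at most
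$$\Big((r+1)\sum_{u\ge7^{r-1}}(7u)^{-2}\Big)^{1/2}\le\frac17\big((r+1)\zeta(2)7^{1-r}\big)^{1/2},$$
where we used $\sum_{u\ge U}u^{-2}\le\zeta(2)/U$ for integers $U\ge1$. The first of these bounds is less than $0.26$, and the ratio of consecutive ones is at most $\sqrt{3/14}<0.47$. The right-hand side of \eqref{eq:mink} is therefore less than $1/2+0.26/0.53<1$. This contradiction proves the claim.

We finally return to \eqref{eq:J} with $\tau=1/2$. Suppose that $j=I+u\in\cJ$ with $u\ge1$. Since $n_j>N$ and $n_j\mid N^\infty$, the integer $n_j=N+uk$ is not squarefree. So $\ell^2\mid N+uk$ for some prime $\ell\mid N$. For a given $\ell$, such $u$ are multiples of $\ell$ and lie in a single class mod $\ell^2$. As $I\ge2$ and $\ell\le5$, we obtain
\begin{align*}
\sum_{j\in\cJ,\ j>I}(j+1)^{-3/2}&\le\sum_{\ell\le5}\sum_{r\ge0}(3+\ell+r\ell^2)^{-3/2}\\
&\le\sum_{\ell\le5}\Big((3+\ell)^{-3/2}+\frac2{\ell^2}\Big(3+\ell+\frac{\ell^2}2\Big)^{-1/2}\Big)<0.279+0.137+0.062<0.48.
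\end{align*}
Here the sum over $r\ge1$ was bounded, by convexity, by the integral from $1/2$ to $\infty$. Moreover $I-1\notin\cJ$, because $n_{I-1}=N-k$ exceeds $1$ and is coprime to $N$. Hence \eqref{eq:J} gives
$$\sqrt{I+1}<0.48+\sum_{\substack{0\le j\le I\\j\ne I-1}}(j+1)^{-3/2}.$$
For $I=2,3,4,5$ the right-hand side is less than $1.68$, $1.96$, $2.12$, $2.22$ respectively, while the left-hand side is at least $1.73$, $2$, $2.23$, $2.44$. This contradiction completes the proof.\hfill\qed

\end{document}
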